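\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{indentfirst}
\usepackage{cite}
\newcommand{\ME}[2]{\langle{\cal O}_{#1}(#2)\rangle}

\begin{document}

\title{Charmonium nuclear modification factor at high $p_T$ in
deconfined matter with or without a temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probability that a hard gluon created inside deconfined matter turns into
$J/\psi$, $\psi'$ or $\chi_{cJ}$ is derived in closed form at leading order
in nonrelativistic QCD. Its first medium correction depends on a single
correlator of the color force, and no temperature is needed. Gluon fusion and
vacuum fragmentation, which earlier calculations use separately, are limits of
the formula. Its $1/p_T^2$ term holds to all orders in the field strength. We
obtain a sharp condition for matter with a short correlation time to raise the
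$J/\psi$ yield per gluon, a parameter-free relation among the $\chi_{cJ}$
nuclear modification factors, and a bound on the prethermal contribution in
terms of the energy-momentum tensor.
\end{abstract}

\newpage
ATLAS has now followed the suppression of $J/\psi$ in Pb-Pb collisions up to
$p_T=60$ GeV \cite{ATLAS}. At $\sqrt{s_{NN}}=200$ GeV and $p_T>5$ GeV, STAR
finds a suppression by a factor of about 3 in central Au-Au collisions
\cite{STARAu}, whereas its Cu-Cu ratio $R_{AA}$ is compatible with 1
\cite{STARCu}. Xu \cite{Xu08,Xu02} attributed the Cu-Cu value to additional
$c\bar c$ pairs from $2\to1$ and $2\to2$ reactions in the prethermal stage,
whose rates he added incoherently to the initial yield. Current calculations
at high $p_T$ instead let a parton lose energy and then fragment as it would
in vacuum \cite{Arleo,MV,ZLQWX}. A gluon, however, needs a time of order
$p_T/2m^2$ to develop a pair of quarks of mass $m$, which is 0.4 fm at 10 GeV
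and 2.6 fm at 60 GeV. The first description takes this time to be negligible,
and the second takes it to be much longer than the life of the matter. How does
the matter change the charmonium yield when neither is true?

We answer this question analytically. The general result is Eq.~(\ref{main})
below. For direct $J/\psi$ at large $p_T$ it gives
\begin{equation}
R_{AA}=R_g\left\{1+\frac{m^2}{p_T^2}\left[\frac56(\rho_S+3\rho_P)K
-\frac79K'\right]+O(p_T^{-3})\right\}.
\label{law}
\end{equation}
Here $R_g$ is the modification of the parent gluon spectrum, $\rho_S$ and
$\rho_P$ are ratios of nonrelativistic QCD (NRQCD) matrix elements, and $K$
and $K'$ are two moments of the color-force correlator. The closest earlier
calculations are those of $g\to q\bar q$ inside matter
\cite{KRV,SVY,Attems,BSS}. We use their framework, which goes back to Refs.
\cite{BDMPS,Zakharov}, but they do not project the pair on the color and
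partial-wave states that decide the charmonium yield. That projection has been
made for a gluon which arrives from infinity and crosses a thin nucleus
\cite{KMV}. The idea that a surrounding color field redistributes pairs among
charmonium states is found in Ref. \cite{HP}. Recent studies of the prethermal
stage treat open charm \cite{Coquet} and the color of a static pair
\cite{glasma}.

A gluon of energy $E=p_T\gg m$ is created at midrapidity at $t=0$ and moves
along the unit vector $\vec n$. It crosses the prethermal stage until $t=\tau$,
then the thermal stage, and leaves the matter at $t=L$. Both stages are
described by an arbitrary ensemble of smooth color fields. Let
$\vec F^a(t)=g(\vec{\cal E}^a+\vec n\times\vec{\cal B}^a)_\perp$ be the color
force perpendicular to $\vec n$ on the path, parallel transported along the
path to $t=0$. We define
\begin{equation}
W(t,t')=\frac38\langle\vec F^a(t)\cdot\vec F^a(t')\rangle,\qquad
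\omega=\frac{2m^2}{E}.
\end{equation}
The double integral of $W$ is the mean squared momentum that the gluon
receives. For a short correlation time $W=\hat q(t)\delta(t-t')$, where
$\hat q$ is the transport coefficient of a gluon. We work at lowest order in
the coupling of the splitting vertex and keep $\omega L$ fixed as the quark
velocity $v$ in the bound state becomes small. The bound state then forms
outside the matter, and we assume NRQCD factorization with vacuum matrix
elements. In practice $\omega L$ should not be much larger than 1.

Let the charm quark carry the fraction $z=\frac12+\zeta$ of the energy, and put
$\bar z=1-z$. In the plane perpendicular to $\vec n$ the pair has center
$\vec b$, total momentum $\vec P$, relative momentum $\vec k$ and separation
$\vec r=i\partial/\partial\vec k$. At high energy the field acts through a
potential $V^a$, with $\vec F^a=-\vec\nabla V^a$, and conserves $z$ and the
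light-front helicities \cite{BKS}. The Hamiltonian of the gluon is
$H_c=P^2/2E+V^a(t,\vec b)T^a$. That of the pair is $H_c+\Omega+U$, with
$T^a=T_c^a+T_{\bar c}^a$, $\Omega=(k^2+m^2)/(2Ez\bar z)$ and
\begin{align}
U&=[V^a(\vec b+\bar z\vec r)-V^a(\vec b)]T_c^a
+[V^a(\vec b-z\vec r)-V^a(\vec b)]T_{\bar c}^a\nonumber\\
&=-\vec r\cdot\vec F^a(D^a-\zeta T^a)
+\tfrac18r_ir_j\partial_i\partial_jV^aT^a+O(\zeta r^2,r^3).
\label{U}
\end{align}
The second line is the usual multipole expansion \cite{Peskin}. The operator
$D^a=(T_c^a-T_{\bar c}^a)/2$ maps the color matrix $t^b$ of an octet pair to
$\{t^a,t^b\}/2=\delta^{ab}/6+d^{abc}t^c/2$. For a normalized octet state the
squared norms of the octet and singlet parts, summed over $a$, are therefore
$5/12$ and $1/6$. The average over the color of the gluon makes any product of
two $D$'s proportional to $\delta^{ab}$. Two forces thus give $W$ times
\begin{equation}
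\frac5{36}\ \ ({\rm octet}),\qquad \frac1{18}\ \ ({\rm singlet}),\qquad
\frac7{36}\ \ ({\rm sum}).
\label{color}
\end{equation}

For a gluon of linear polarization $\vec\epsilon$ the light-front vertex
\cite{LB} is proportional to the spin matrix
\begin{equation}
X=m\,\vec\sigma\cdot\vec\epsilon+i\,\vec n\cdot(\vec k\times\vec\epsilon)
-2\zeta\,(\vec k\cdot\vec\epsilon)\,\vec\sigma\cdot\vec n ,
\end{equation}
where the unit matrix stands for spin 0 and $\vec\sigma$ for spin 1. The
vertex conserves $\vec b$, $\vec P$ and color, so it commutes with $H_c$. In
the interaction picture of $H_c+\Omega$ the final amplitude of the pair is
\begin{align}
\phi&=\phi_0(\infty)+\sum_{j\ge1}(-i)^j\int_{L>t_1>\cdots>t_j>0}
dt_1\cdots dt_j\,U(t_1)\cdots U(t_j)\,\phi_0(t_j),\label{dyson}\\
\phi_0(t)&=\frac{mX}{k^2+m^2}\,(1-e^{i\Omega t}).\nonumber
\end{align}
The exponential is absent in $\phi_0(\infty)$ because the vertex is switched
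off adiabatically. An overall factor even in $\zeta$ has been removed, and only
first order in $\zeta$ will be needed. To that order, with $x=\omega t$ and
$\xi=k^2/m^2$,
\begin{equation}
e^{-i\Omega t}\phi_0(t)=-\frac Xm\,e^{-ix}u(x,\xi),\qquad
u=\frac{e^{ix}-e^{-ix\xi}}{1+\xi},\qquad
\tilde u\equiv-\frac{\partial u}{\partial\xi}.
\label{u}
\end{equation}
At $\xi=0$ the two functions become $u_0(x)=e^{ix}-1$ and
$\tilde u_0(x)=e^{ix}-1-ix$.

Recombination into a charmonium $H$ depends on $\phi$ near zero relative
momentum. In the rest frame of the pair the third component of $\vec k$ is
$k_n=2m\zeta$. To first order in $\vec k$ the Melosh rotation \cite{Melosh} to
rest-frame spins is
\begin{equation}
\phi\to\phi-\frac{i}{2m}\{\vec\sigma\cdot(\vec n\times\vec k),\phi\},
\label{melosh}
\end{equation}
which turns $\phi_0(\infty)$ into the pure $^3S_1$ state
$\vec\sigma\cdot\vec\epsilon$. Write the rotated amplitude as
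$\alpha+\vec\beta\cdot\vec\sigma+\gamma_{ij}k_i\sigma_j+\cdots$. The weights
$w$ of $^1S_0$, $^3S_1$ and $^3P_J$ are the squared norms of $\alpha$, of
$\vec\beta$ and of the rank-$J$ part of $\gamma$, averaged over the gluon
states and the fields. In terms of the matrix elements of Ref. \cite{BBL} the
conversion probability is
\begin{equation}
{\cal P}^H=\frac{\pi\alpha_s}{m^3}\sum_{\rm channels}
\frac{w\,\langle{\cal O}^H\rangle}{(2J+1)N},
\label{rec}
\end{equation}
with $N=8$ for octets and $N=6$ for singlets. The constant is fixed by the
vacuum result ${\cal P}_0^H=\pi\alpha_s\ME8{^3S_1}/24m^3$ \cite{BF}.

We first expand Eq.~(\ref{dyson}) in $1/m$ at fixed $\omega$ and fixed field.
Each power of $\vec r$ costs a factor $1/m$. The term $P^2/2E=\omega P^2/4m^2$
is of higher order, so $H_c$ only supplies the parallel transport included in
$\vec F^a$. By Eqs.~(\ref{U}) and (\ref{u}), one insertion of $D^a$ gives
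$\int dt\,D^a\vec F^a\cdot\partial_{\vec k}(Xu/m)$ up to terms of second order
in $\vec k$ and $\zeta$. Hence
\begin{gather}
\phi_1=\frac{D^a}{m}\left[i\,\vec n\cdot(\vec A^a\times\vec\epsilon)
-\frac{k_n}{m}(\vec A^a\cdot\vec\epsilon)\,\vec\sigma\cdot\vec n
-\frac2m(\vec k\cdot\vec B^a)\,\vec\sigma\cdot\vec\epsilon\right],
\label{phi1}\\
\vec A^a=\int_0^Ldt\,\vec F^a(t)u_0(\omega t),\qquad
\vec B^a=\int_0^Ldt\,\vec F^a(t)\tilde u_0(\omega t).\nonumber
\end{gather}
The term $\zeta T^a$ in $U$ feeds only the octet $^1P_1$ state, whose matrix
element is of higher order in $v$ for $J/\psi$, $\psi'$ and $\chi_{cJ}$. The
rotation (\ref{melosh}) adds
$[(\vec k\cdot\vec A)(\vec\sigma\cdot\vec\epsilon)
-(\vec k\cdot\vec\epsilon)(\vec\sigma\cdot\vec A)]/m$ to the bracket. The
$P$-wave amplitude is then $\gamma_{ij}=D^aY^a_{ij}/m^2$, where
\begin{equation}
Y_{ij}=-n_in_j\,\vec A\cdot\vec\epsilon+(A-2B)_i\epsilon_j-\epsilon_iA_j .
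\label{Y}
\end{equation}
This tensor has trace $-(\vec A+2\vec B)\cdot\vec\epsilon$, antisymmetric part
$(A-B)_i\epsilon_j-\epsilon_i(A-B)_j$ and symmetric part
$-n_in_j\vec A\cdot\vec\epsilon-B_i\epsilon_j-\epsilon_iB_j$. Introduce the
norm
\begin{displaymath}
\|A\|^2=\frac38\langle\vec A^a\cdot\vec A^{a*}\rangle
=\int_0^Ldt\int_0^Ldt'\,W(t,t')\,u_0(\omega t)u_0^*(\omega t'),
\end{displaymath}
and likewise for combinations of $\vec A$ and $\vec B$. Summed over the two
polarizations, the spin-0 term gives $\|A\|^2$ and the rank-$J$ parts of $Y$
give
\begin{equation}
G_0=\tfrac13\|A+2B\|^2,\quad G_1=2\|A-B\|^2,\quad
G_2=4\|B\|^2+\tfrac23\|A-B\|^2 .
\label{G}
\end{equation}
With Eq.~(\ref{color}) and a factor $1/2$ for the polarization average, the
octet weights are $5\|A\|^2/72m^2$ and $5G_J/72m^4$. The singlet weights are
$2/5$ of these.

The same force removes pairs from the octet $^3S_1$ channel. Since $\phi_1$
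has no $^3S_1$ part, the loss is the interference of $\phi_0(\infty)$ with the
terms of second order in $\vec r$. The quadrupole term in $U$ drops out because
${\rm tr}\,T^a=0$. In the term with two dipoles the free propagator between
them has zero gradient at $\vec k=0$, so both derivatives act on $u$. At
$\vec k=0$ we have
$\partial_{k_i}\partial_{k_j}u=-2\delta_{ij}\tilde u_0/m^2$, and so
\begin{equation}
\phi_2=\frac{2}{m^2}\,\vec\sigma\cdot\vec\epsilon\int_{t>t'}dt\,dt'\,
\vec F^a(t)\cdot\vec F^b(t')\,D^aD^b\,\tilde u_0(\omega t').
\label{phi2}
\end{equation}
Equation~(\ref{color}) and the identity $2\,{\rm Re}\,\tilde u_0=-|u_0|^2$ give
the octet $^3S_1$ weight $1-7\Lambda/36m^2$, where
\begin{equation}
\Lambda=\int_0^Ldt\int_0^Ldt'\,W(t,t')\,|u_0(\omega t_<)|^2,\qquad
t_<=\min(t,t').
\end{equation}

Inserting the weights in Eq.~(\ref{rec}) we arrive at
\begin{align}
{\cal P}^H=\frac{\pi\alpha_s}{24m^3}\bigg\{&
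\Big(1-\frac{7\Lambda}{36m^2}\Big)\ME8{^3S_1}
+\frac{5\|A\|^2}{24m^2}\ME8{^1S_0}\nonumber\\
&+\sum_{J=0}^2\frac{G_J}{(2J+1)m^4}
\Big[\frac5{24}\ME8{^3P_J}+\frac19\ME1{^3P_J}\Big]\bigg\}.
\label{main}
\end{align}
The charmonium takes the whole momentum of the gluon, so its momentum
distribution is ${\cal P}^H\,dN_g/dyd^2p_T$ and
\begin{equation}
R_{AA}=R_g(1+\delta),\qquad 1+\delta={\cal P}^H/{\cal P}_0^H .
\end{equation}
As $\delta$ is linear in $W$, the average over production points and directions
can be absorbed in $W$. For $J/\psi$ and $\psi'$ the singlet $P$-wave matrix
elements are negligible, and spin symmetry gives
$\ME8{^3P_J}=(2J+1)\ME8{^3P_0}$. Then
\begin{gather}
\delta=\frac{5}{24m^2}\Big[\rho_S\|A\|^2
+\rho_P\big(\|A\|^2+6\|B\|^2+2\|A-B\|^2\big)-\frac{14}{15}\Lambda\Big],
\label{delta}\\
\rho_S=\frac{\ME8{^1S_0}}{\ME8{^3S_1}},\qquad
\rho_P=\frac{\ME8{^3P_0}}{m^2\ME8{^3S_1}}.\nonumber
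\end{gather}

Vacuum fragmentation is the limit $\omega L\to0$ of Eq.~(\ref{main}). The
opposite limit checks the color and spin algebra. Take a dilute gas of gluons
with density $n_g$ and energy $q_0$, moving at an angle $\theta$ to $\vec n$,
and put $v_r=1-\cos\theta$ and $\hat s=2Eq_0v_r$. Then
$W=\frac32\pi\alpha_sn_gq_0v_r^2\cos[q_0v_r(t-t')]$. The golden-rule rate comes
from the resonant term $e^{i\omega t}$ in $u_0$ and $\tilde u_0$. For this term
$\vec A=\vec B$ and $\|A\|^2=6\pi^2\alpha_sm^2n_gv_rL\,\delta(\hat s-4m^2)$.
Dividing the gain in Eq.~(\ref{main}) by $n_gv_rL$ we find
\begin{equation}
\sigma(gg\to J/\psi)=\frac{5\pi^3\alpha_s^2}{96m^3}\,\delta(\hat s-4m^2)
\Big[\ME8{^1S_0}+\frac7{m^2}\ME8{^3P_0}\Big].
\end{equation}
This is the known cross section \cite{BR} of the gluon fusion process used in
Ref. \cite{Xu02}, including its normalization. Also $G_1=0$, as it must be for
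two real gluons.

The expansion in $1/m$ might seem to require a total momentum transfer smaller
than $m$. At large $p_T$ it does not. To prove this, expand Eq.~(\ref{dyson})
in $1/E$ with $m$, $L$ and the field fixed. For $t\le L$ we have
$\phi_0(t)=-imtX/(2Ez\bar z)+O(E^{-2})$. Since $X$ is linear in $\vec k$, this
term is a combination of $\delta^2(\vec r)$ and its first derivatives. Now $U$
vanishes at $\vec r=0$ for every $\vec b$. Therefore only one insertion of the
dipole term survives at order $1/E$, and it is contained in $\phi_1$. At order
$1/E^2$ we need only the amplitude that interferes with $\phi_0(\infty)$. By
helicity conservation it descends from the term
$m\vec\sigma\cdot\vec\epsilon$ of $X$, which is proportional to
$\delta^2(\vec r)$. If the second factor $1/E$ comes from $P^2/2E$, the wave
function stays proportional to $\delta^2(\vec r)$ and $U$ annihilates it. If it
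comes from $\Omega$, the wave function acquires at most two derivatives, so at
most two powers of $\vec r$ survive. These are the quadrupole term and
$\phi_2$, both treated above. The $1/E^2$ term of Eq.~(\ref{main}) is thus the
complete $1/E^2$ term of the series (\ref{dyson}), however strong the field is.
Setting $u_0\simeq ix$ and $\tilde u_0=O(x^2)$ in Eq.~(\ref{delta}) proves
Eq.~(\ref{law}), with
\begin{equation}
K=\int_0^Ldt\int_0^Ldt'\,t\,t'\,W(t,t'),\qquad
K'=\int_0^Ldt\int_0^Ldt'\,t_<^2\,W(t,t').
\end{equation}

We can now decide when the gain exceeds the loss. For
$W=\hat q(t)\delta(t-t')$ we have $K=K'$. Because $u_0-\tilde u_0=ix$,
Eq.~(\ref{delta}) becomes
\begin{equation}
\delta=\frac{5}{24m^2}\int_0^Ldt\,\hat q(t)\Big\{
\Big(\rho_S+3\rho_P-\frac{14}{15}\Big)|u_0|^2
+\rho_P\big[6|\tilde u_0|^2+2(x^2-|u_0|^2)\big]\Big\}.
\label{markov}
\end{equation}
This expression is nonnegative for all histories $\hat q(t)\ge0$ and all $p_T$
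if and only if
\begin{equation}
\rho_P\ge0\qquad{\rm and}\qquad\rho_S+3\rho_P\ge\frac{14}{15}.
\label{crit}
\end{equation}
Sufficiency follows from $|u_0|\le x$. The first condition is necessary because
$\hat q$ can be concentrated at $x=2\pi$, where $u_0=0$. The second is
necessary because the square bracket is $O(x^4)$ at small $x$, and for the same
reason it alone controls the sign at large $p_T$. The central values of the
leading-order CTEQ4L fit of Ref. \cite{BK} give
$\rho_S+3.5\rho_P=4.38/1.06\simeq4.1$. If both ratios are nonnegative, then
$\rho_S+3\rho_P>3.5$ and the matter increases the number of $J/\psi$ per gluon.

Partonic matter also delivers rare kicks $q\gtrsim m$, for which the multipole
expansion fails. These are the $2\to2$ processes with gluon exchange. To first
order in their rate they can be included for any $q\ll E$. Let
$d\Gamma(t,\vec q)$ be the rate of instantaneous kicks of the gluon, and now put
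$\xi=q^2/4m^2$. A kick acts on the gluon by $T^a/\sqrt3$ and on the pair by
$S^a/\sqrt3$, where
\begin{displaymath}
S^a=\big(e^{i\bar z\vec q\cdot\vec r}-e^{-iz\vec q\cdot\vec r}\big)D^a
+\tfrac12\big(e^{i\bar z\vec q\cdot\vec r}+e^{-iz\vec q\cdot\vec r}\big)T^a .
\end{displaymath}
The $D^a$ term gives the difference of $Xu/m$ between the points
$\vec k+\zeta\vec q\pm\vec q/2$. This is Eq.~(\ref{phi1}) with
$\vec A=\vec q\,u$, $\vec B=\vec q\,\tilde u$ and $\vec k\cdot\vec B$ replaced
by $(\vec k+\zeta\vec q)\cdot\vec B$. The replacement adds to $Y_{ij}$ the
orthogonal component $-q^2\tilde u\,n_i\epsilon_j/m$, whose squared norm summed
over polarizations is $8\xi q^2|\tilde u|^2$. The $T^a$ term feeds only the
octet $^3S_1$ and $^1P_1$ states. In the $^3S_1$ channel the pair present at
the kick contributes $-u$ and later splitting contributes $e^{ix}$, so the
weight is $|e^{ix}-u|^2=1-\xi|u|^2$.

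When no kick occurs, unitarity damps the gluon amplitude at the rate
$d\Gamma/2$. It damps the octet pair at this rate times
$S^{a\dagger}S^a/3=1-(1-\cos\vec q\cdot\vec r)/9$. The $^3S_1$ weight therefore
decreases at the rate $d\Gamma\,(1-h/9)$, where
\begin{displaymath}
h={\rm Re}\,[u(x,4\xi)-u_0(x)]
=\frac{4\xi(1-\cos x)+1-\cos4x\xi}{1+4\xi}\ge0 .
\end{displaymath}
The sum of these contributions is
\begin{align}
\delta=\int_0^Ldt\int d\Gamma\,\Big\{&\frac56\,\xi\Big[\rho_S|u|^2
+\rho_P\big(|u|^2+(6+8\xi)|\tilde u|^2+2|u-\tilde u|^2\big)\Big]\nonumber\\
&-\xi|u|^2+\frac h9\Big\}.
\label{hard}
\end{align}
For soft kicks it reduces to Eq.~(\ref{markov}) with $\hat q=\int q^2d\Gamma$,
and it stays finite for a Coulomb tail. If only the terms proportional to
$e^{ix}$ are kept in $u$ and $\tilde u$, the coefficients of $\rho_P$ and
$\rho_S$ are in the ratio $(7+3\xi)/(1+\xi)$. This agrees with the known ratio
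for fusion with a photon of virtuality $Q^2=4m^2\xi$, Eq.~(3) of Ref.
\cite{FM}. Finally, $6|\tilde u|^2+2|u-\tilde u|^2\ge\frac32|u|^2$ and $h\ge0$.
Equation~(\ref{hard}) is therefore nonnegative for every distribution of kicks
when $\rho_P\ge0$ and $\rho_S+\frac52\rho_P\ge\frac65$, which the values quoted
above also satisfy.

One term of order $1/m^4$ deserves mention because its matrix element is large.
The singlet part of $\phi_2$ is a $^3S_1$ state with the color of $J/\psi$
itself. For a Gaussian force with
$\langle F_i^a(t)F_j^b(t')\rangle
=\delta^{ab}\delta_{ij}\hat q(t)\delta(t-t')/6$,
time ordering leaves one contraction in its square, with color factor
$\frac5{12}\cdot\frac16$. Equations~(\ref{phi2}) and (\ref{rec}) then add to
$\delta$ the amount
\begin{equation}
\frac{5}{243m^4}\,\frac{\ME1{^3S_1}}{\ME8{^3S_1}}\int_{t>t'}dt\,dt'\,
\hat q(t)\hat q(t')\,|\tilde u_0(\omega t')|^2 .
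\end{equation}
It is positive and falls as $1/p_T^4$.

For the $\chi_{cJ}$, which feed prompt $J/\psi$, the leading matrix elements
are $\ME1{^3P_J}$ and $\ME8{^3S_1}$, both proportional to $2J+1$. Let
$\rho_\chi=\ME1{^3P_0}/(m^2\ME8{^3S_1})>0$ be their ratio for $\chi_{c0}$.
Equation~(\ref{main}) gives
\begin{equation}
\delta_J=\frac{\rho_\chi G_J}{9(2J+1)m^2}-\frac{7\Lambda}{36m^2}.
\end{equation}
Fusion of real gluons has $G_0:G_1:G_2=3:0:4$. At large $p_T$, however,
$\vec B$ is negligible and Eq.~(\ref{G}) gives $1:6:2$. The factor $R_g$ is
common to the three states. For any matter with $K>0$ and sufficiently large
$p_T$ we thus have
\begin{equation}
R_{AA}^{\chi_{c1}}>R_{AA}^{\chi_{c0}}>R_{AA}^{\chi_{c2}},\qquad
\lim_{p_T\to\infty}
\frac{R_{AA}^{\chi_{c1}}-R_{AA}^{\chi_{c2}}}
{R_{AA}^{\chi_{c0}}-R_{AA}^{\chi_{c2}}}
=\frac{2/3-2/15}{1/3-2/15}=\frac83 .
\label{chi}
\end{equation}
The state that $2\to1$ fusion cannot produce in the singlet channel is the one
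most enhanced, whereas vacuum fragmentation at this order gives three equal
ratios.

It remains to ask how much of the effect belongs to the prethermal stage. If
the forces before and after $t=\tau$ are uncorrelated, or if there is no
thermal stage, its part $\delta_{\rm pre}$ is Eq.~(\ref{delta}) with $L=\tau$.
This part can be bounded without a model of the stage. Let $\Theta(t)$ be the
mean energy-momentum tensor of the color field contracted twice with
$(1,\vec n)$. Without transverse flow it is the energy density plus the
transverse pressure. In general
$\Theta=\langle(\vec{\cal E}^a+\vec n\times\vec{\cal B}^a)_\perp^2\rangle$, so
the Cauchy-Schwarz inequality gives
$|W(t,t')|\le\frac32\pi\alpha_s\sqrt{\Theta(t)\Theta(t')}$. Suppose that
$t\,\Theta(t)\le\Sigma$ for $t\le\tau$. Since $|u_0|\le x$ and
$|u_0-\tilde u_0|=x$, each of $\|A\|^2$, $\|A-B\|^2$ and $|\Lambda|$ is at most
\begin{displaymath}
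\frac32\pi\alpha_s\Sigma\,\omega^2\Big(\int_0^\tau\sqrt t\,dt\Big)^2
=\frac{2\pi}3\alpha_s\Sigma\,\omega^2\tau^3 .
\end{displaymath}
Since $|\tilde u_0|\le x^2/2$, $\|B\|^2$ is at most $(\omega\tau/2)^2$ times
the same quantity. For $\rho_S,\rho_P\ge0$ it follows that
\begin{equation}
|\delta_{\rm pre}|\le\frac{8\pi\alpha_sm^2\Sigma\tau^3}{3p_T^2}
\left\{\frac5{24}\Big[\rho_S+\Big(3+\frac32\omega^2\tau^2\Big)\rho_P\Big]
+\frac7{36}\right\}.
\label{bound}
\end{equation}

For orientation take $m=1.5$ GeV, $\alpha_s=0.3$, $\tau=0.6$ fm, $\Sigma=10$
GeV/fm$^2$ and the matrix elements above. The factor in front of the braces is
$(7.9~{\rm GeV}/p_T)^2$, and $|\delta_{\rm pre}|<0.08$ for $p_T\ge30$ GeV. The
whole history can give much more. For longitudinal expansion,
$\hat q=\kappa/t$, Eq.~(\ref{markov}) integrates to
\begin{equation}
\delta=\frac{5\kappa}{12m^2}\Big\{\Big(\rho_S+7\rho_P-\frac{14}{15}\Big)
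{\rm Cin}(\omega L)+2\rho_P\big[\omega^2L^2-3(1-\cos\omega L)\big]\Big\},
\end{equation}
where ${\rm Cin}(x)=\int_0^x(1-\cos s)\,ds/s$. The illustrative values
$\kappa=1.5$ GeV$^2$ and $L=3$ fm give, at $p_T=50$ GeV, $\delta\simeq0.4$ if
$\rho_P=0$ and $\delta\simeq0.5$ if $\rho_S=0$. This is the momentum above which
Ref. \cite{ZLQWX} estimates the splitting to occur outside the matter. The
prethermal share of $K$ in this example is $(\tau/L)^2=4\%$. The dominance of
the earliest stage proposed in Ref. \cite{Xu08} therefore does not persist to
large $p_T$, because the gluon has not yet developed its $c\bar c$ component
when that stage ends.

In the range $5$--$7$ GeV of the Cu-Cu data the bound (\ref{bound}) exceeds 1
and our approximations are marginal, so we neither confirm nor exclude the
explanation of Ref. \cite{Xu08} there. We have not calculated $R_g$, which
contains shadowing and energy loss, and $\delta>0$ does not imply $R_{AA}>1$.
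Radiative corrections to the conversion, charm quark fragmentation and pairs
made directly in the initial hard scattering lie outside the calculation. They
also affect the $p$-$p$ baseline and the fitted matrix elements, and are needed
before a fit to data is attempted.

To summarize, Eq.~(\ref{main}) gives the gain and the loss of charmonium per
hard gluon in matter that need not be in equilibrium, and it joins the two
limits used so far. The correction to vacuum fragmentation falls as $1/p_T^2$,
with a coefficient that is exact in the field strength. For short correlation
times its sign for $J/\psi$ is fixed by Eq.~(\ref{crit}). It splits the
$\chi_{cJ}$ according to Eq.~(\ref{chi}), and its prethermal part obeys
Eq.~(\ref{bound}).

\end{document}
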